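\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\iEnd}{\underline{\mathrm{End}}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Img}{\operatorname{Im}}
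\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Fully exact module categories]{Fully exact module categories \\ in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gainutdinov and Laugwitz introduced fully exact module categories over a braided finite tensor category $\cC$ in order to obtain a class of exact module categories closed under the relative Deligne product. They showed that, in positive characteristic, this class need not be closed under duality. We prove that in characteristic zero it always is: a finite $\cC$-module category is fully exact if and only if it is op-fully exact, if and only if it is fully dualizable. The main step is to show that the unit of every connected \'etale algebra in $\cC$ splits. As a further application, whether a tensor subcategory of a finite tensor category contains a non-zero projective object depends only on the Morita classes of the two categories.
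\end{abstract}

\maketitle

\section{Introduction}

The finite semisimple module categories over a braided fusion category of characteristic zero form a monoidal 2-category in which all objects have duals and all 1-morphisms have adjoints. These are the basic examples of fusion 2-categories, which serve as input for invariants of 4-manifolds \cite{DR}.

Over a braided finite tensor category $\cC$ that is not semisimple, the natural substitutes are the exact module categories of Etingof and Ostrik \cite{EO}. However, Gainutdinov and Laugwitz \cite{GL} observed that the relative Deligne product $\boxtimes_{\cC}$ does not preserve exactness. They call a finite $\cC$-module category $\cM$ {\em fully exact} if $\cN \boxtimes_{\cC} \cM$ is exact for every exact $\cN$, and {\em op-fully exact} if the same holds for $\cM \boxtimes_{\cC} \cN$. Duality exchanges these two classes. They proved that the module categories lying in both classes, which they call {\em perfect}, are precisely the fully dualizable ones.

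By \cite{GL}, the two classes coincide if $\cC$ is symmetric or semisimple. They differ for the Drinfeld center of $\Rep(G)$ when the characteristic divides the order of the finite group $G$. This leaves the question of whether they can differ in characteristic zero. Our purpose is to show that they cannot.

One example indicates what kind of argument is needed. Let $H$ be a finite-dimensional Hopf algebra, and regard $\mathrm{Vec}$ as a module category over $\cZ(\Rep(H))$. One of the two conditions then says that $H$ is semisimple, and the other says that $H^*$ is semisimple. Their equivalence in characteristic zero is the theorem of Larson and Radford \cite{LR}. Its categorical form, due to Etingof, Nikshych and Ostrik \cite{ENO1}, rests on the positivity of squared norms in a fusion category. In our setting there is no fusion category at hand, and the positivity has to come from elsewhere.

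The main result is the following.

\begin{theorem}
\label{thm:main}
Let $\cC$ be a braided finite tensor category over an algebraically closed field of characteristic zero. For a finite $\cC$-module category $\cM$, the following conditions are equivalent:
\begin{enumerate}
\item $\cM$ is fully exact.
\item $\cM$ is op-fully exact.
\item $\cM$ is fully dualizable in the monoidal 2-category of finite $\cC$-module categories.
\end{enumerate}
If $\cM$ is the category of modules over a simple algebra $E \in \cC$, they are also equivalent to the separability of the left center of $E$, and to that of the right center of $E$.
\end{theorem}

In particular, the monoidal 2-category of fully exact module categories is rigid. We assume neither a pivotal structure nor the non-degeneracy of $\cC$.

The characteristic enters through one statement: the unit $\one \to A$ of a connected commutative separable algebra $A \in \cC$ is a split monomorphism (Theorem~\ref{thm:split}). In the theory of local modules it is customary to impose the non-vanishing of the dimension of $A$ as a hypothesis; see \cite{KO,FFRS}. The statement fails in characteristic $p$, for the algebra of functions on a $p$-group $G$ in $\Rep(G)$.

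\subsection*{Organization of this paper}

Section~\ref{sec:prelim} collects the results that we need on centers, exact algebras and local modules.

In Section~\ref{sec:open}, we study tensor subcategories containing a non-zero projective object, which we call open. Let $\cD$ be a finite tensor category, and let $\cA$ be a tensor subcategory of $\cZ(\cD)$. Using Shimizu's dimension formula for centralizers \cite{Sh}, we show that the image of $\cA$ in $\cD$ is open if and only if a certain algebra in the centralizer $\cA'$ is separable (Theorem~\ref{thm:open}). This holds in any characteristic.

Section~\ref{sec:positivity} supplies the positivity. We prove that dimensions in a ribbon finite tensor category over $\mathbb{C}$ are real, by comparing two presentations of a torus knot modulo a prime. If the category has no non-trivial \'etale algebra with trivial twist, we deduce that the dimension of the internal Hom is a positive semidefinite form on every exact module category (Theorem~\ref{thm:positive}).

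In Section~\ref{sec:split}, we apply this to the local modules over a maximal \'etale algebra and obtain Theorem~\ref{thm:split}.

In Section~\ref{sec:main}, we attach a number $\kappa$ to each non-degenerate braided finite tensor category. Passing to local modules preserves $\kappa$ if the algebra is separable, and strictly decreases it otherwise (Theorem~\ref{thm:kappa}). This gives the Morita invariance of openness (Corollary~\ref{cor:morita}) and then Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Finite tensor categories}

The base field $k$ is algebraically closed, and our terminology is that of \cite{EGNO}. A {\em tensor subcategory} is a full subcategory containing $\one$ and closed under finite direct sums, subquotients, tensor products and duals. The image $\Img(F)$ of a tensor functor $F$ consists of the subquotients of the objects $F(X)$. As a functor to its image, $F$ preserves projective objects \cite[Theorem 6.1.16]{EGNO}. A fully faithful tensor functor between finite tensor categories of the same Frobenius--Perron dimension is an equivalence \cite[Proposition 6.3.3]{EGNO}.

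Braidings and half-braidings are denoted by $c$, and $c^2$ is the double braiding. We write $\overline{\cC}$ for $\cC$ with the inverse braiding, and $\cA'$ for the M\"uger centralizer of $\cA \subset \cC$. The category $\cC$ is {\em non-degenerate} if $\cC' \approx \mathrm{Vec}$.

\subsection{Centers and centralizers}

Let $\cD$ be a finite tensor category. Its Drinfeld center $\cZ(\cD)$ is non-degenerate, of Frobenius--Perron dimension $\FPdim(\cD)^2$. By \cite[Theorem 4.9]{Sh}, every tensor subcategory $\cA \subset \cZ(\cD)$ satisfies
\begin{equation}
\label{eq:centralizer}
\FPdim(\cA) \FPdim(\cA') = \FPdim(\cD)^2.
\end{equation}

For a tensor subcategory $\cB \subset \cD$, let $\cZ(\cB; \cD)$ be the category of objects $V \in \cD$ equipped with a half-braiding $V \otimes X \to X \otimes V$ defined for $X \in \cB$. By \cite[Lemmas 4.5 and 4.6]{Sh}, this is the category of modules over the monad
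\[
Z_{\cB}(V) = \int^{X \in \cB} X^* \otimes V \otimes X,
\]
it is a finite tensor category of Frobenius--Perron dimension $\FPdim(\cB) \FPdim(\cD)$, and it is the image of the restriction functor $\cZ(\cD) \to \cZ(\cB; \cD)$.

\subsection{Algebras}

The multiplication and the unit of an algebra $E \in \cD$ are denoted by $m$ and $\eta$. The algebra is {\em exact} if the $\cD$-module category $\cD_E$ of right modules is exact. By Coulembier, Stroi\'nski and Zorman \cite[Theorem 7.1]{CSZ}, this holds if and only if $E$ is a finite product of simple algebras.

The algebra $E$ is {\em separable} if $m$ has a section as a morphism of bimodules. Every module is then a direct summand of a free one, so $E$ is exact.

We call $E$ a {\em division algebra} if it is simple as a right $E$-module. Such an algebra is simple, and hence exact. If $n$ is a simple object of an indecomposable exact module category $\cN$, then $E = \iEnd(n)$ is a division algebra, and $\iHom(n, -): \cN \to \cD_E$ is an equivalence with inverse $- \otimes_E n$ \cite[\S7.10]{EGNO}.

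\subsection{Commutative algebras}

Let $A$ be a simple commutative algebra in a braided finite tensor category $\cC$. We make right $A$-modules into bimodules by means of the braiding, choosing the crossing for which the free module functor $\cC \to \cC_A$ is central. The following facts will be used throughout.

\begin{enumerate}
\item[(A1)] $\cC_A$ is a tensor subcategory of the finite tensor category ${}_A\cC_A$, and the local modules form a braided tensor subcategory $\cC_A^{\loc} \subset \cC_A$. In particular, $A$ is a division algebra. We have $\FPdim(\cC_A) = \FPdim(\cC)/\FPdim(A)$ \cite[Theorem 5.5 and Lemma 5.15]{SY1}.

\item[(A2)] Let $F: \cC \to \cD$ be a central tensor functor with right adjoint $R$. Then $K(F) := R(\one)$ is a simple commutative algebra, and there is a tensor equivalence $\Img(F) \approx \cC_{K(F)}$ identifying $F$ with the free module functor \cite[Proposition 6.6 and Corollary 6.7]{SY1}. We call $K(F)$ the {\em kernel algebra} of $F$.

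\item[(A3)] If $\cC$ is non-degenerate, then so is $\cC_A^{\loc}$, and $\cZ(\cC_A) \approx \cC \boxtimes \overline{\cC_A^{\loc}}$. The forgetful functor is the free module functor on the first factor and the inclusion on the second. We have $\FPdim(\cC_A^{\loc}) = \FPdim(\cC)/\FPdim(A)^2$; see \cite[Theorem 5.13]{SY1} and \cite[Theorem 1.1 and \S4.1]{SY2}.

\item[(A4)] For a commutative algebra $S \in \cZ(\cD)$, there is a braided equivalence $\cZ(\cD_S) \approx \cZ(\cD)_S^{\loc}$ compatible with the forgetful functors to $\cD_S$ \cite[Corollary 4.5]{Sch}.

\item[(A5)] A simple commutative algebra $T \in \cC_A^{\loc}$ is a simple commutative algebra in $\cC$ containing $A$, and $(\cC_A^{\loc})_T^{\loc} = \cC_T^{\loc}$. If $A$ is separable and $T$ is separable in $\cC_A^{\loc}$, then $T$ is separable in $\cC$. This follows from the definitions; cf.\ \cite[\S3.6]{DMNO}.
\end{enumerate}

By an {\em \'etale algebra} we always mean a commutative separable algebra $A$ that is connected, that is, $\Hom(\one, A) = k$. Such an algebra is simple. We say that it is {\em trivial} if $A = \one$.

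\begin{lemma}
\label{lem:summand}
Let $A \in \cC$ be \'etale. Then the braided tensor product algebra $A \otimes A$ decomposes as $A \times \Ker(m)$, with $m$ as the first projection. As abelian categories, $\cC_A$ is a direct summand of ${}_A\cC_A$, and $\cC_A^{\loc}$ is a direct summand of $\cC_A$.
\end{lemma}
\begin{proof}
Let $e: \one \to A \otimes A$ be a separability element. Thus $me = \eta$, and multiplying $e$ by $A \otimes \one$ on the left agrees with multiplying it by $\one \otimes A$ on the right. Slide $e$ across the other strand and absorb one crossing by commutativity. This shows that the two remaining products give the same morphism $A \to A \otimes A$. Hence $e$ is a central idempotent annihilating $\Ker(m)$, which proves the first claim.

Bimodules are modules over $A \otimes A$, for the appropriate choice of crossing, and $\cC_A$ consists of those annihilated by $\Ker(m)$. This gives the second claim.

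Finally, make a right module $M$ into a bimodule by the opposite crossing. This bimodule lies in $\cC_A$ if and only if $M$ is local. Its projection to $\cC_A$ is therefore a natural idempotent of $M$ which has local image and is the identity for local $M$.
\end{proof}

\subsection{The $\alpha$-induction functors}
\label{subsec:alpha}

Let $\cM$ be a finite $\cC$-module category, and let $\cD$ be the category of its right exact module endofunctors. The braiding and its inverse define two monoidal functors
\[
\alpha^{\pm}: \cC \to \cD, \qquad X \mapsto X \otimes (-).
\]
We use the following results of \cite{GL}. The category $\cM$ is fully exact if and only if $\alpha^+$ preserves projective objects, and op-fully exact if and only if $\alpha^-$ does. Either condition implies that $\cM$ is exact. Finally, $\cM$ is fully dualizable if and only if both conditions hold.

Suppose that $\cM = \cC_E$ for a simple algebra $E$. Then $\cD$ is a finite tensor category with $\FPdim(\cD) = \FPdim(\cC)$. By \cite{Sch}, we may identify $\cZ(\cD)$ with $\cZ(\cC)$, up to an inversion of the braiding that will not matter. The functors $\alpha^{\pm}$ then become the restrictions of the forgetful functor $\cZ(\cD) \to \cD$ to the two standard copies $\cC_{\pm}$ of $\cC$ in $\cZ(\cC)$. These copies centralize each other, so $\cC_{\pm}' = \cC_{\mp}$ by \eqref{eq:centralizer}.

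A morphism $\alpha^{\pm}(X) \to \one$ is the same as a morphism $X \to E$ that commutes with $E$ with respect to the corresponding crossing. Hence the kernel algebras $K(\alpha^{\pm})$ are subalgebras of $E$, namely its left and right centers \cite{FFRS}.

\section{Open subcategories and separable algebras}
\label{sec:open}

\subsection{Open subcategories}

In this section the characteristic is arbitrary. Let $\cD$ be a finite tensor category, and let $F: \cZ(\cD) \to \cD$ be the forgetful functor.

\begin{definition}
A tensor subcategory $\cB \subset \cD$ is {\em open} if it contains a non-zero projective object of $\cD$.
\end{definition}

\begin{lemma}
\label{lem:open}
$\cB$ is open if and only if there is a decomposition $\cD = \cB \oplus \cB^{\perp}$ of abelian categories. In this case $\cB^{\perp}$ is stable under tensoring with $\cB$ on either side. A tensor functor preserves projective objects if and only if its image is open.
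\end{lemma}
\begin{proof}
Let $0 \ne P \in \cB$ be projective in $\cD$. Each $X \in \cB$ is a quotient of the projective object $P^* \otimes P \otimes X \in \cB$. Hence $\cB$ contains the projective covers in $\cD$ of its objects and, dually, their injective hulls. It is therefore a sum of blocks. The converse is clear, and the stability of $\cB^{\perp}$ follows by adjunction. The last claim holds because a tensor functor preserves projective objects as a functor to its image.
\end{proof}

The goal of this section is the following criterion.

\begin{theorem}
\label{thm:open}
Let $\cA$ be a tensor subcategory of $\cZ(\cD)$. Then $F|_{\cA}$ preserves projective objects if and only if the kernel algebra of $F|_{\cA'}$ is separable.
\end{theorem}

In particular, let $A$ be a simple commutative algebra in a non-degenerate category $\cC$. Applying the theorem to the two factors in (A3), we obtain
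\begin{equation}
\label{eq:loc-open}
\text{$\cC_A^{\loc}$ is open in $\cC_A$} \iff \text{$A$ is separable}.
\end{equation}

\subsection{The algebra of a tensor subcategory}

For a tensor subcategory $\cB \subset \cD$, let $A_{\cB}$ be the kernel algebra of the central functor $\cZ(\cD) \to \cZ(\cB; \cD)$. The assignment $\cB \mapsto A_{\cB}$ is the Galois correspondence of \cite[Theorem 4.10]{DMNO}, which was extended to finite tensor categories in \cite{SY3}. By (A1) and (A2),
\begin{equation}
\label{eq:AB}
\cZ(\cD)_{A_{\cB}} \approx \cZ(\cB; \cD),
\qquad
\FPdim(A_{\cB}) = \frac{\FPdim(\cD)}{\FPdim(\cB)}.
\end{equation}
Set $L = K(F)$, and let $\varepsilon: F(L) \to \one$ be the counit, which is an algebra morphism. Then $A_{\cB}$ is a subalgebra of $L$. By adjunction, a morphism $V \to L$ in $\cZ(\cD)$ factors through $A_{\cB}$ if and only if the corresponding morphism $F(V) \to \one$ lies in $\cZ(\cB; \cD)$.

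\begin{lemma}
\label{lem:center-B}
There is a braided equivalence $\cZ(\cB) \approx \cZ(\cD)_{A_{\cB}}^{\loc}$.
\end{lemma}
\begin{proof}
The category $\cZ(\cB)$ is a tensor subcategory of $\cY = \cZ(\cB; \cD)$. For $V \in \cZ(\cB)$, the inverses of the morphisms $W \otimes V \to V \otimes W$ carried by the objects $W \in \cY$ form a half-braiding on $V$ in $\cY$. We obtain a fully faithful braided functor $\overline{\cZ(\cB)} \to \cZ(\cY)$ whose image centralizes the image of $\cZ(\cD)$. By (A3) and \eqref{eq:AB}, that centralizer is $\cZ(\cD)_{A_{\cB}}^{\loc}$ with the inverse braiding, and its Frobenius--Perron dimension is $\FPdim(\cB)^2$. So the functor is an equivalence onto it.
\end{proof}

\begin{lemma}
\label{lem:AB-separable}
$\cB$ is open if and only if $A_{\cB}$ is separable.
\end{lemma}
\begin{proof}
Write $A = A_{\cB}$. We first describe the algebra $F(A)$. Every $X \in \cD$ is naturally a left $F(L)$-module by $a_X = (\id_X \otimes \varepsilon) \circ c_{L,X}$. For $V \in \cD$ we have
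\[
\Hom_{\cD}(V, F(L)) \cong \Hom_{\cZ(\cD)}(Z_{\cD}(V), L) \cong \Hom_{\cD}(Z_{\cD}(V), \one).
\]
The last space consists of the natural families $f_X: V \otimes X \to X$, and a morphism $g: V \to F(L)$ corresponds to its action $f_X = a_X \circ (g \otimes \id_X)$. In particular, $g$ is determined by its action.

The morphism $g$ factors through $F(A)$ if and only if the corresponding morphism $Z_{\cD}(V) \to \one$ is $Z_{\cB}$-linear. Since the multiplication of the monad is induced by the tensor product of the variables, this means
\begin{equation}
\label{eq:B-linear}
f_{X \otimes Y} = f_X \otimes \id_Y \qquad (X \in \cD, \ Y \in \cB).
\end{equation}

Let $I$ be the kernel of $\varepsilon: F(A) \to \one$. An object $X$ is annihilated by $I$ exactly when $(\id_X \otimes \varepsilon) \circ c_{A,X} = \varepsilon \otimes \id_X$. Such objects form a tensor subcategory $\cB_1 \supset \cB$, and $A \subset A_{\cB_1}$. By \eqref{eq:AB} we have $\cB_1 = \cB$. Note also that the tensor functor $\cZ(\cD)_A \to \cD$ given by \eqref{eq:AB} sends the algebra morphism $m: A \otimes A \to A$ to $\varepsilon: F(A) \to \one$.

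Suppose that $A$ is separable. By Lemma~\ref{lem:summand}, $F(A) = \one \times I$. The unit of the first factor acts as a natural idempotent of $\id_{\cD}$. Its image is annihilated by $I$, and so lies in $\cB$, and it is the identity on $\cB$. Thus $\cB$ is a direct summand of $\cD$.

Conversely, suppose that $\cB$ is open. By Lemma~\ref{lem:open}, the projection onto $\cB$ satisfies \eqref{eq:B-linear}. It is therefore the action of some $e: \one \to F(A)$, and $\varepsilon e = 1$. The ideal $I$ acts by zero on $\cB$, and $e$ acts by zero on $\cB^{\perp}$. Hence $Ie = eI = 0$. It follows that the right annihilator of $I$ in $F(A)$ is the image of $e$, which $\varepsilon$ maps isomorphically onto $\one$.

The annihilator is the kernel of a morphism $F(A) \to {}^*I \otimes F(A)$, so its formation commutes with tensor functors, and tensor functors reflect isomorphisms. Thus $m$ maps the right annihilator of $\Ker(m)$ in $A \otimes A$ isomorphically onto $A$. This annihilator is a two-sided ideal, so $m$ has a bimodule section.
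\end{proof}

\subsection{Proof of Theorem~\ref{thm:open}}

Let $\cB = \Img(F|_{\cA})$, and let $K$ and $K'$ be the kernel algebras of $F|_{\cA}$ and $F|_{\cA'}$. They are the largest subobjects of $L$ lying in $\cA$ and in $\cA'$. For $X \in \cA$ we have $c_{K',X} = c_{X,K'}^{-1}$. The half-braiding of $X$ is natural with respect to $\varepsilon$, so
\[
(\id_X \otimes \varepsilon) \circ c_{K',X} = \varepsilon \otimes \id_X.
\]
This equation passes to the subquotients of $F(X)$. Hence $K' \subset A_{\cB}$. By (A1), (A2) and \eqref{eq:AB}, we get the first of the inequalities
\[
\frac{\FPdim(K')}{\FPdim(K)} \le \frac{\FPdim(\cD)}{\FPdim(\cA)},
\qquad
\frac{\FPdim(K)}{\FPdim(K')} \le \frac{\FPdim(\cD)}{\FPdim(\cA')}.
\]
The second follows by exchanging $\cA$ and $\cA'$. By \eqref{eq:centralizer}, the product of the right-hand sides is $1$, so both are equalities. Therefore $K' = A_{\cB}$, and the theorem follows from Lemmas~\ref{lem:open} and~\ref{lem:AB-separable}. \qed

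\section{Positivity of dimensions}
\label{sec:positivity}

\subsection{The dimension form}

In this section $k = \mathbb{C}$. We call a pivotal category {\em spherical} if its left and right traces agree, and write $d$ for the dimension. Traces are additive on exact sequences. Hence nilpotent endomorphisms have trace zero, and $d$ is a character of the Grothendieck ring, with algebraic integers as values.

Let $\cR$ be a ribbon finite tensor category with twist $\theta$. The internal Hom of an exact $\cR$-module category $\cN$ is exact in both variables, so
\[
h_{\cN}(n, n') = d(\iHom(n, n'))
\]
defines a bilinear form on the Grothendieck group of $\cN$. We shall prove:

\begin{theorem}
\label{thm:positive}
Suppose that every \'etale algebra $A \in \cR$ with $\theta_A = \id_A$ is trivial. Then $h_{\cN}$ is real, symmetric and positive semidefinite for every exact $\cR$-module category $\cN$.
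\end{theorem}

\subsection{Division algebras of non-zero dimension}

The next lemma is based on Higman's criterion for projective modules over a Frobenius algebra.

\begin{lemma}
\label{lem:special}
Let $E$ be a division algebra in a spherical finite tensor category, and suppose that some left or right $E$-module has non-zero dimension. Then $E$ is a separable symmetric Frobenius algebra, $\dim \Hom(E, \one) = 1$, and $d(E) \ne 0$. For every right module $M'$ and every left module $M''$, we have
\begin{equation}
\label{eq:rel-dim}
d(M' \otimes_E M'') = d(M') \, d(M'') / d(E).
\end{equation}
\end{lemma}
\begin{proof}
Passing to the dual if necessary, take a right module $(M, \rho)$ with $d(M) \ne 0$. Let $\tau: E \to \one$ be the left partial trace of $\rho$ over $M$. Then $\tau\eta = d(M)$, and the pairing $\tau m$ is symmetric by the cyclicity of the trace. It induces a non-zero morphism of right modules from $E$ to its dual. This is an isomorphism, since $E$ is a simple module and the two objects have the same length. Thus $E$ is a symmetric Frobenius algebra with counit $\tau$, and $\Hom(E, \one) \cong \Hom(\one, E) = k$.

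Let $\Delta$ be the comultiplication. The bimodule endomorphism $m\Delta$ of $E$ is a scalar $\lambda$. As for any symmetric Frobenius algebra,
\begin{equation}
\label{eq:sphere}
d(E) = \tau \circ m \circ \Delta \circ \eta,
\end{equation}
so $\lambda = d(E)/d(M)$. The right partial trace of $\Delta$ is a multiple of $\eta$. Applying $\tau$, we see that it equals $\lambda\eta$.

Put $\delta = (\rho \otimes \id_E)(\id_M \otimes \Delta\eta)$. Then $\delta\rho = (\rho \otimes \id_E)(\id_M \otimes \Delta)$, so the right partial trace of $\delta\rho$ over $E$ is $\lambda \, \id_M$.

Let $P$ be a non-zero projective object. Since $E$ is exact, $P \otimes M$ is a projective module, and so $\id_P \otimes \rho$ has an $E$-linear section. Since $E$ is Frobenius, every $E$-linear morphism $P \otimes M \to P \otimes M \otimes E$ has the form $(f \otimes \id_E)(\id_P \otimes \delta)$ for an endomorphism $f$ of the object $P \otimes M$. Hence
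\[
\id_{P \otimes M} = (\id_P \otimes \rho) \circ (f \otimes \id_E) \circ (\id_P \otimes \delta)
\]
for some $f$. Take the right partial trace $\tr_M$ and move $\rho$ around the loop. We obtain $d(M) \, \id_P = \lambda \tr_M(f)$. Therefore $\lambda \ne 0$, so $E$ is separable and $d(E) \ne 0$.

Finally, let $p$ be the endomorphism of $M' \otimes M''$ given by letting the two legs of $\Delta\eta$ act on the two factors. Then $\lambda^{-1}p$ is an idempotent with image $M' \otimes_E M''$. The right partial trace of the action on $M''$ is a multiple of $\tau$, and so equals $(d(M'')/d(M))\tau$. Hence $\tr(p) = d(M')d(M'')/d(M)$, which gives \eqref{eq:rel-dim}.
\end{proof}

\subsection{Reality of dimensions}

For fusion categories the following lemma is contained in \cite{ENO1}. The congruence in our proof is of the kind used for periodic links \cite{Mu} and for Frobenius--Schur indicators \cite{KSZ}.

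\begin{lemma}
\label{lem:real}
In a ribbon finite tensor category over $\mathbb{C}$, every object has real dimension.
\end{lemma}
\begin{proof}
By Etingof's version of Vafa's theorem \cite{Et}, there is an integer $N \ge 1$ such that $\theta^N = \id$ on all simple objects. It suffices to consider a simple object $X$. For $a \ge 1$ and $b \in \mathbb{Z}$, set
\[
r_a = \theta_X \cdot c_{X^{\otimes (a-1)}, X}, \qquad t(a, b) = \tr(r_a^b).
\]
We have $r_a^a = \theta_{X^{\otimes a}}$, so every eigenvalue $\zeta$ of $r_a$ satisfies $\zeta^{aN} = 1$. If $V_{\zeta} \subset X^{\otimes a}$ are the generalized eigenspaces, then
\begin{equation}
\label{eq:spectral}
t(a, b) = \sum_{\zeta} \zeta^b \, d(V_{\zeta}).
\end{equation}
For coprime $a$ and $b$, the number $t(a, b)$ is the Reshetikhin--Turaev invariant \cite{RT} of the $(a, b)$-torus knot with color $X$ and framing $ab$. Hence $t(a, b) = t(b, a)$ for coprime $a, b \ge 1$, and $t(a, -1) = \theta_X^{-a} d(X)$.

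Let $p \equiv -1 \pmod{N^2}$ be a prime, and let $\mathfrak{p}$ be a prime ideal over $p$ in the ring of algebraic integers. For $a = p$, each $\zeta^N$ in \eqref{eq:spectral} is a $p$-th root of unity, and so is congruent to $1$ modulo $\mathfrak{p}$. For $a = N$, we have $\zeta^p = \zeta^{-1}$. Therefore
\[
d(X)^p \equiv t(p, N) = t(N, p) = t(N, -1) = d(X) \pmod{\mathfrak{p}}.
\]
Now take a Galois number field containing $d(X)$ and the $N^2$-th roots of unity. By Chebotarev's theorem, complex conjugation is the Frobenius element of infinitely many of its primes. These lie over primes $p \equiv -1 \pmod{N^2}$, so each of them divides $\overline{d(X)} - d(X)$. Hence this difference is zero.
\end{proof}

\subsection{The ribbon extension}
\label{subsec:ribbon}

We recall the categorical form of a construction in \cite{RT}. Let $\cC$ be a braided finite tensor category. Its Casimir automorphism $z$ of $\id_{\cC}$ is determined by
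\begin{equation}
\label{eq:casimir}
\ev_X \circ c^2 = \ev_X \circ (\id_{X^*} \otimes z_X^{-1}).
\end{equation}
It satisfies $z_{X \otimes Y} = (c^2)^2 (z_X \otimes z_Y)$ and $z_{X^*} = z_X^*$. Let $\widetilde{\cC}$ be the category of pairs $(X, t)$, where $t$ is an automorphism of $X$ with $t^2 = z_X$. Its tensor product is
\[
(X, t) \otimes (Y, s) = (X \otimes Y, \ c^2 \circ (t \otimes s)).
\]
This is a ribbon finite tensor category with braiding $c$, twist $\theta_{(X,t)} = t$ and duals $(X^*, t^*)$. The forgetful functor $\widetilde{\cC} \to \cC$ is a braided tensor functor. Every simple object of $\cC$ lifts to $\widetilde{\cC}$, since $z$ is a scalar on it.

\subsection{Proof of Theorem~\ref{thm:positive}}

Distinct indecomposable summands of $\cN$ are orthogonal. So we may assume that $\cN$ is indecomposable and $h_{\cN} \ne 0$.

\medskip\noindent
{\bf Step 1. The form has rank one.}
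Choose simple objects $n$ and $n'$ with $h_{\cN}(n, n') \ne 0$, and identify $\cN$ with $\cR_E$ for $E = \iEnd(n)$. The module $\iHom(n, n')$ has non-zero dimension, so Lemma~\ref{lem:special} applies to $E$. Since $\iHom(M, M') = (M \otimes_E {}^*M')^*$, we get
\[
h_{\cN}(M, M') = d(M) \, d(M') / d(E).
\]
By Lemma~\ref{lem:real}, the form is real and symmetric, and all its non-zero diagonal values have the sign of $d(E)$. We denote this sign by $\sgn(\cN)$. It remains to prove $\sgn(\cN) = 1$.

\medskip\noindent
{\bf Step 2. $\cN$ is invertible.}
Let $K$ be the left or the right center of $E$. By \S\ref{subsec:alpha}, it is a commutative division algebra, and $E$ is a $K$-module of non-zero dimension. By Lemma~\ref{lem:special}, $K$ is separable and symmetric Frobenius. A commutative symmetric Frobenius algebra has trivial twist \cite[Proposition 2.25]{FFRS}. Hence $K = \one$ by the hypothesis.

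Thus both functors $\alpha^{\pm}$ are fully faithful, and so they are equivalences by comparison of Frobenius--Perron dimensions. This means that $\cN$ is invertible; see \cite[Proposition 4.2]{ENO2} and, for the non-semisimple case, \cite{GL}.

Let $G \subset \Pic(\cR)$ be the set of classes of the indecomposable exact module categories with non-zero form. The product of $\cR_E$ and $\cR_{E'}$ is $\cR_{E \otimes E'}$, and the inverse of $\cR_E$ is given by the opposite algebra \cite{DN1}. Moreover, $d(E)d(E')$ is a diagonal value of the form on $\cR_{E \otimes E'}$. Hence $G$ is a subgroup and $\sgn: G \to \{\pm 1\}$ is a homomorphism.

\medskip\noindent
{\bf Step 3. Elements of finite order.}
Suppose that $[\cN] \in G$ has finite order $r$. Let $J$ be the group of invertible objects of $\cR$, and let $\Gamma = \langle \gamma \rangle$ be cyclic of order $r|J|$. Consider the homomorphism $\Gamma \to \Pic(\cR)$ with $\gamma \mapsto [\cN]$. The obstructions to realizing it by a $\Gamma$-crossed braided extension of $\cR$ lie in $H^3(\Gamma, J)$ and $H^4(\Gamma, \mathbb{C}^{\times})$; see \cite{ENO2} and \cite[\S8.2]{DN2}.

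The first obstruction is inflated from $\mathbb{Z}/r$. On the periodic resolutions, this inflation is multiplication by $|J|$ in degree three, so the obstruction vanishes. The second group is zero. We therefore have a $\Gamma$-crossed braided finite tensor category $\mathcal{X}$ with $\mathcal{X}_1 = \cR$ and $\mathcal{X}_{\gamma} = \cN$. In this category, $E = n \otimes n^*$.

The crossed braiding gives $E \cong \gamma(n)^* \otimes n$. Since $\Hom(E, \one) \ne 0$, we have $\gamma(n) \cong n$. As $\Gamma$ is cyclic, $n$ lifts to the equivariantization $\mathcal{X}^{\Gamma}$, which is a braided finite tensor category. It then lifts to an object $\tilde{n}$ of the ribbon extension of $\mathcal{X}^{\Gamma}$.

The algebra $\tilde{n} \otimes \tilde{n}^*$ has a standard Frobenius structure, for which $\tau m \Delta \eta = d(\tilde{n})^2$. This descends to a Frobenius structure on $E$. Since $\dim \Hom(E, \one) = 1$, all Frobenius structures on $E$ are rescalings of each other, and rescaling does not change $\tau m \Delta \eta$. By \eqref{eq:sphere} and Lemma~\ref{lem:real}, we conclude that $d(E) = d(\tilde{n})^2 \ge 0$. Thus $\sgn(\cN) = 1$.

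\medskip\noindent
{\bf Step 4. The general case.}
We claim that $G$ is isomorphic to a complex algebraic group. Let $E$ be a division algebra, and let $X$ be a simple object with projective cover $P_X$. Then
\[
[E : X] = \dim \Hom_E(P_X \otimes E, E) \le \FPdim(P_X),
\]
because the simple module $E$ occurs at most $\FPdim(P_X)$ times in $P_X \otimes E$. So division algebras have bounded length.

Identify $\cR$ with the category of modules over a finite-dimensional algebra. The tensor product is then given by a bimodule, and the structural isomorphisms are given by finitely many matrices. Hence the division algebras of non-zero dimension are parametrized by a constructible subset $\Sigma$ of an affine space, and $\Sigma$ maps onto $G$.

For $E, E', E'' \in \Sigma$, we have $\cR_{E \otimes E'} \approx \cR_{E''}$ if and only if $E'' \cong \iEnd(M)$ for some simple $E \otimes E'$-module $M$. Such a module is a quotient of $X \otimes E \otimes E'$ for a simple object $X$, so it has bounded length. By Chevalley's theorem, this relation on $\Sigma^3$ is constructible. Taking $E' = \one$, we see that the equivalence relation defining $G$ is constructible too.

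Thus $G$ is a group interpretable in the field $\mathbb{C}$. Every such group is isomorphic to an algebraic group, by elimination of imaginaries and the Weil--Hrushovski theorem \cite[\S3.2 and \S7.4]{Ma}. This proves the claim.

Let $g \in G$, and let $H$ be the Zariski closure of $\langle g \rangle$. It is commutative, and its identity component $H^0$ is divisible and of finite index, say $r$. Choose $a \in H^0$ with $a^r = g^r$. Then $ga^{-1}$ has finite order, so $\sgn(ga^{-1}) = 1$ by Step 3. Since $a$ is a square, $\sgn(a) = 1$. Hence $\sgn(g) = 1$. \qed

\section{Splitting of \'etale algebras}
\label{sec:split}

\subsection{The splitting theorem}

From now on $k$ has characteristic zero. This section is devoted to the following result.

\begin{theorem}
\label{thm:split}
The unit $\one \to A$ of an \'etale algebra in a braided finite tensor category is a split monomorphism.
\end{theorem}

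The last step of the proof follows the pattern of \cite[Theorem 2.3]{ENO1}, with the form of Theorem~\ref{thm:positive} in place of the standard inner product on a fusion ring.

\subsection{The spherical structure on modules}

The next lemma is well known for algebras of non-zero dimension \cite{KO}; see also \cite[Theorem 5.21]{SY1}. We include the argument because we cannot assume that the dimension is non-zero.

\begin{lemma}
\label{lem:spherical}
Let $A$ be an \'etale algebra in a ribbon finite tensor category $\cC$, with $\theta_A = \id_A$. Then $\cC_A$ has a spherical structure for which the free module functor is pivotal. Its restriction makes $\cC_A^{\loc}$ a ribbon category with twist $\theta$.
\end{lemma}
\begin{proof}
A morphism between free modules is given by some $f: X \to Y \otimes A$. In computing tensor products and duals of such morphisms, the $A$-strand passes on one fixed side of all other strands, say behind them. The left and right duals of $f$ are ribbon graphs that differ by a full twist of the $A$-strand, so they agree. Hence the pivotal structure of $\cC$ induces one on the free modules. It extends to $\cC_A$, because every module is a direct summand of a free one.

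If $X = Y$, the $X$-loop in the left trace of $f$ can be moved across the front of the coupon, which turns it into the right trace. Thus $\cC_A$ is spherical.

Let $(M, \rho)$ be a local module, and let $\theta'_M$ be the right partial trace of its self-braiding in $\cC_A^{\loc}$. Regard $\rho$ as a morphism from the free module $M \otimes A$, and slide it through the curl defining $\theta'_M$. This gives $\theta'_M \circ \rho = \rho \circ (\theta_M \otimes \id_A)$, so $\theta'_M = \theta_M$. The dual module has underlying object $M^*$, and so the ribbon axiom is inherited from $\cC$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:split}}

Let $A \in \cC$ be \'etale.

\medskip\noindent
{\bf Reductions.}
All the data are defined over an algebraically closed subfield of finite transcendence degree, and such a field embeds in $\mathbb{C}$. The existence of a retraction is a linear condition. So we may assume $k = \mathbb{C}$.

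A separability element $e$ defines a non-zero module morphism from the dual of $A$ to $A$. It is an isomorphism, since $A$ is a simple module and the two objects have the same length. Thus $e$ is the coevaluation of a non-degenerate pairing of the form $\tau m$. As $m c^2 = m$, equation \eqref{eq:casimir} gives $z_A = \id_A$. Hence $(A, \id_A)$ is an object of $\widetilde{\cC}$, and $m$, $\eta$, $\tau$ and $e$ are morphisms in $\widetilde{\cC}$. Replacing $\cC$ by $\widetilde{\cC}$, we may assume that $\cC$ is ribbon and $\theta_A = \id_A$.

By (A1), \'etale algebras in $\cC$ have bounded length. So $A$ is contained in a maximal \'etale algebra with trivial twist. A retraction for the larger algebra restricts to one for $A$, and hence we may assume that $A$ is itself maximal. Put
\[
\cR = \cC_A^{\loc} \ \subset \ \cY = \cC_A \ \subset \ \cD = {}_A\cC_A.
\]
By (A5) and Lemma~\ref{lem:spherical}, $\cR$ satisfies the hypothesis of Theorem~\ref{thm:positive}. By Lemma~\ref{lem:summand}, both inclusions are open, so $\cY$ and $\cD$ are exact left $\cR$-module categories. We extend $h_{\cY}$ and $h_{\cD}$ to positive semidefinite Hermitian forms on the complexified Grothendieck groups, linear in the second variable. Let $d_{\cY}$ be the dimension in $\cY$.

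\medskip\noindent
{\bf The form $h_{\cY}$ represents $d_{\cY}$.}
Let $\cN$ be an indecomposable summand of the $\cR$-module category $\cY$ on which $d_{\cY}$ is not identically zero. Choose a simple object $y \in \cN$ with $d_{\cY}(y) \ne 0$, and let $E = \iEnd(y) \in \cR$. Then $E$ is a division algebra in $\cY$ as well, and $y$ is a left $E$-module. Every $y' \in \cN$ is isomorphic to $\iHom(y, y') \otimes_E y$. Lemma~\ref{lem:special}, applied in $\cY$, gives
\[
d_{\cY}(y') = \frac{d_{\cY}(y)}{d_{\cY}(E)} \, h_{\cY}(y, y').
\]
Since $h_{\cY}(y, -)$ vanishes on the other summands, there is a vector $u$ with $d_{\cY} = h_{\cY}(u, -)$. The form is positive semidefinite and $h_{\cY}(u, \one) = 1$, so $h_{\cY}(u, u) > 0$.

\medskip\noindent
{\bf The dimension of $A$.}
Let $Q = A \otimes A \in \cD$ be the free bimodule. The $\cR$-module functor $\Phi = - \otimes_A Q: \cY \to \cD$ has a right adjoint $U$, which forgets the right action; here we identify $\cY$ with the category of left modules. We have $U\Phi(y) = y \otimes_A U(Q)$, and $U(Q)$ is the free module on $A$, so $d_{\cY}(U(Q)) = d(A)$. Therefore
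\[
h_{\cD}(\Phi u, \Phi u) = h_{\cY}(u, U\Phi u) = d_{\cY}(U\Phi u) = d(A) \, h_{\cY}(u, u).
\]

On the other hand, $\Hom_{\cD}(Q, y) = \Hom_{\cC}(\one, y) = \Hom_{\cY}(A, y)$ for $y \in \cY$. Hence $Q = A \oplus I$ with $I \in \cY^{\perp}$. By Lemma~\ref{lem:open}, the summand $y \otimes_A I$ of $\Phi(y)$ lies in $\cY^{\perp}$, and $\cY^{\perp}$ is orthogonal to $\cY$. Thus
\[
h_{\cD}(\Phi u, \Phi u) = h_{\cY}(u, u) + h_{\cD}(u \otimes_A I, u \otimes_A I) \ge h_{\cY}(u, u).
\]
Comparing the two formulas, we get $d(A) \ge 1$. The partial trace of $m$, divided by $d(A)$, is a retraction of the unit. \qed

\section{Full exactness and dualizability}
\label{sec:main}

\subsection{A numerical invariant}

For a non-degenerate braided finite tensor category $\cC$, we define
\[
\kappa(\cC) = \min \{ \FPdim(\cC_S^{\loc}) \mid \text{$S \in \cC$ is \'etale} \}.
\]
The set is finite, because \'etale algebras have bounded length. Clearly $\kappa(\overline{\cC}) = \kappa(\cC)$. If $S$ attains the minimum, then $\cC_S^{\loc}$ has no non-trivial \'etale algebra, by (A3) and (A5).

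\begin{theorem}
\label{thm:kappa}
Let $A$ be a simple commutative algebra in a non-degenerate braided finite tensor category $\cC$. Then $\kappa(\cC_A^{\loc}) \le \kappa(\cC)$, with equality if and only if $A$ is separable.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:kappa}}

We compare two categories of local modules by realizing them as the two factors of a Drinfeld center. The same device is used for anisotropic fusion categories in \cite[Theorem 5.13]{DMNO}.

\begin{lemma}
\label{lem:compare}
Let $S \in \cC$ be \'etale. Let $T \in \cC$ be a simple commutative algebra such that $\cC_T^{\loc}$ has no non-trivial \'etale algebra. Then $\FPdim(\cC_T^{\loc}) \le \FPdim(\cC_S^{\loc})$. If equality holds, then $T$ is separable.
\end{lemma}
\begin{proof}
Put $\cY = \cC_T$, $\cA_0 = \overline{\cC_T^{\loc}}$ and $\cA_1 = \cC_S^{\loc}$. By (A3), we may regard $S$ as an \'etale algebra in $\cZ(\cY) = \cC \boxtimes \cA_0$. Let $\cW = \cY_S$. Every object of $\cW$ is a direct summand of a free module, so $\cW$ is rigid, and hence is a finite multi-tensor category. By (A4),
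\[
\cZ(\cW) \approx \cA_1 \boxtimes \cA_0.
\]
This category has a simple unit, so $\cW$ is indecomposable.

Let $\one_i$ be the simple summands of the unit of $\cW$, and put $\cW_i = \one_i \otimes \cW \otimes \one_i$. The underlying object of each $V \in \cZ(\cW)$ is a direct sum of objects $V_i \in \cW_i$, and $V \mapsto V_i$ is a braided equivalence $\cZ(\cW) \approx \cZ(\cW_i)$ \cite[Theorem 2.5.1]{KZ}. In particular,
\begin{equation}
\label{eq:Wi}
\FPdim(\cW_i)^2 = \FPdim(\cA_1) \FPdim(\cA_0).
\end{equation}

Let $V \in \cA_1$ be projective. By Lemma~\ref{lem:summand}, it is projective in $\cC_S$, and so it is a summand of $P \otimes S$ for a projective object $P \in \cC$. Its image in $\cW$ is then a summand of the free $S$-module on the projective object $P \otimes T$ of $\cY$. Hence each functor $\cA_1 \to \cW_i$ preserves projective objects.

The centralizer of $\cA_1$ in $\cZ(\cW_i)$ is $\cA_0$. By Theorem~\ref{thm:open}, the kernel algebra of $\cA_0 \to \cW_i$ is \'etale, and so it is trivial. Thus this functor is fully faithful, and $\FPdim(\cA_0) \le \FPdim(\cW_i)$. Together with \eqref{eq:Wi}, this proves the inequality.

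Suppose that equality holds. Then all the functors $\cA_0 \to \cW_i$ are equivalences. Let $P \in \cA_0$ be a non-zero projective object. Its image in $\cW$, which is the free $S$-module on $P$, is projective. This image is therefore a summand of the free module on a projective object of $\cY$, and so it is projective in $\cY$. By Theorem~\ref{thm:split}, applied to $S$, it contains $P$ as a direct summand in $\cY$. Hence $\cC_T^{\loc}$ is open in $\cY$, and $T$ is separable by \eqref{eq:loc-open}.
\end{proof}

We now prove the theorem. Let $S \in \cC$ and $T \in \cC_A^{\loc}$ be \'etale algebras attaining $\kappa(\cC)$ and $\kappa(\cC_A^{\loc})$. By (A5), we may regard $T$ as a simple commutative algebra in $\cC$. Lemma~\ref{lem:compare} gives
\[
\kappa(\cC_A^{\loc}) = \FPdim(\cC_T^{\loc}) \le \FPdim(\cC_S^{\loc}) = \kappa(\cC).
\]
If $A$ is separable, then $T$ is \'etale in $\cC$, and the reverse inequality holds by definition.

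Conversely, suppose that equality holds. Then $T$ is separable in $\cC$. By Lemma~\ref{lem:summand}, a non-zero projective object $V \in \cC_T^{\loc}$ is projective in $\cC_T$, so it is a summand of $P \otimes T$ for a projective object $P \in \cC$. Since $A$ is exact, $V$ is projective as an $A$-module. It is also local as an $A$-module. Hence $\cC_A^{\loc}$ is open in $\cC_A$, and $A$ is separable by \eqref{eq:loc-open}. \qed

\subsection{Morita invariance of openness}

Theorem~\ref{thm:kappa} has the following consequence for categories without a braiding.

\begin{corollary}
\label{cor:morita}
A tensor subcategory $\cB$ of a finite tensor category $\cD$ is open if and only if $\kappa(\cZ(\cB)) = \kappa(\cZ(\cD))$. In particular, this property depends only on the Morita classes of $\cB$ and $\cD$, and not on the embedding.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:kappa} to $A_{\cB} \in \cZ(\cD)$, and use Lemmas~\ref{lem:center-B} and~\ref{lem:AB-separable}.
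\end{proof}

For $\cB = \mathrm{Vec}$ this is the Morita invariance of semisimplicity, proved in \cite{ENO1}.

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\cC$ now be an arbitrary braided finite tensor category. By \S\ref{subsec:alpha}, we may assume that $\cM$ is exact, and we must show that $\alpha^+$ preserves projective objects if and only if $\alpha^-$ does. Both conditions can be checked on the indecomposable summands of $\cM$. So let $\cM = \cC_E$ for a simple algebra $E$, and let $\cD$ be its category of module endofunctors.

Let $K_{\pm} = K(\alpha^{\pm})$ be the two centers of $E$. Since $\cC_{\pm}' = \cC_{\mp}$, Theorem~\ref{thm:open} shows that
\begin{equation}
\label{eq:cross}
\text{$\alpha^{\pm}$ preserves projective objects} \iff \text{$K_{\mp}$ is separable}.
\end{equation}

Suppose that $\alpha^+$ preserves projective objects. Then $\cB = \Img(\alpha^+)$ is open in $\cD$. By (A2), we have $\cB \approx \cC_{K_+}$. Regard $K_+$ as an algebra in $\cZ(\cC)$ through the crossing that defines the tensor product of $\cC_{K_+}$. Then $\cZ(\cB) \approx \cZ(\cC)_{K_+}^{\loc}$ by (A4). Corollary~\ref{cor:morita} now gives
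\[
\kappa(\cZ(\cC)_{K_+}^{\loc}) = \kappa(\cZ(\cB)) = \kappa(\cZ(\cD)) = \kappa(\cZ(\cC)).
\]
By Theorem~\ref{thm:kappa}, the algebra $K_+$ is separable. Hence $\alpha^-$ preserves projective objects, by \eqref{eq:cross}. The converse follows by inverting the braiding.

Thus (1) and (2) are equivalent, and by \S\ref{subsec:alpha} they are equivalent to (3). The assertion about the two centers of $E$ follows from \eqref{eq:cross}. \qed

\end{document}
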